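\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\title{Mono-$W$ Dark Matter Signals at the LHC:\\ Bounds from the Mono-jet Rate and the $W$ Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive analytic upper bounds on mono-$W$ production of dark matter (DM) in gauge invariant simplified models. For any number of $s$-channel $Z'$ mediators, with arbitrary kinetic and mass mixing and no mixed state below the $Z$, the leading order cross section obeys
$\sigma_W\le(3\alpha_W/8\alpha_s)\langle r\rangle\sigma_j+\sqrt{32/27}\,\Delta\rho\,\sigma_{WZ}$
in every bin with $p_T>122$~GeV. Here $\sigma_j$ is the mono-jet signal, $\sigma_{WZ}$ is the Standard Model $WZ$ rate, and $\langle r\rangle$ is a mean ratio of quark densities, for which we assume only that $xf(x)$ is non-increasing. The second term cannot be dropped, since the mono-$W$ to mono-jet ratio can grow as $M_{Z'}^2/M_W^2$. The measured $W$ mass, however, limits this term to about $0.5\%$ of the irreducible $W\nu\bar\nu$ background. For a $t$-channel colored scalar doublet, we bound the effect of the mediator mass splitting in terms of $\Delta\rho$ throughout the parameter space.
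\end{abstract}

\section{Introduction}

The particle nature of dark matter (DM) is still unknown. If DM couples to quarks it may be produced at the LHC, where it would appear as missing momentum recoiling against a Standard Model (SM) particle. Among these mono-$X$ channels, the mono-$W$ is of special interest because its amplitude depends on the relative sign of the DM couplings to $u$ and $d$ quarks.

Early studies used the effective operator
\begin{equation}
\frac{1}{\Lambda^2}(\overline\chi\gamma^\mu\chi)(\overline u\gamma_\mu u+\xi\,\overline d\gamma_\mu d),
\end{equation}
and found a large mono-$W$ rate for $\xi=-1$~\cite{BT}. This enhancement was later traced to longitudinal $W$ bosons, produced because the operator violates $SU(2)_L$~\cite{BCDLW}.

Bell, Cai and Leane~\cite{BCL} then studied two gauge invariant models, with a $t$-channel colored scalar and an $s$-channel $Z'$. They found the mono-$W$ to be much less constraining than the mono-jet, and concluded that isospin violation has little effect. For the scalar this was based on simulations at selected masses, and for the $Z'$ on the smallness of $Z$-$Z'$ mixing. The $t$-channel model was extended in Ref.~\cite{Ko}. Haisch, Kahlhoefer and Tait~\cite{HKT} showed how the $WWZ'$ vertex cancels the growth of the $s$-channel amplitude with energy. They argued that this strongly suggests that mono-$W$ searches cannot surpass mono-jet searches in spin-1 models.

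These arguments do not bound the rate. A small mixing angle suppresses the mono-jet as much as the mono-$W$, and the cancellation of terms growing with energy leaves behind terms growing with the mediator mass. To our knowledge, no inequality valid across the parameter space has been given for either model.

In this paper we supply such inequalities. For $s$-channel models our main result is
\begin{equation}
\sigma_W\le\frac{3\alpha_W}{8\alpha_s}\,\langle r\rangle\,\sigma_j+\sqrt{\frac{32}{27}}\;\Delta\rho\;\sigma_{WZ},
\label{eq:intro}
\end{equation}
whose precise form is Eq.~(\ref{eq:main}). The mediator masses, widths and couplings enter only through two observables, the mono-jet rate and the $W$ mass. The derivation builds on the known $WZ$ matrix element~\cite{BSM} and on the standard relation between gauge boson mixing and the $Z$ mass~\cite{Langacker}, both of which we rederive in the form we need. Electroweak limits on the mixing of a single DM mediator were studied in Refs.~\cite{Frandsen,KSSV}.

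We define the models in Section~\ref{sec:models} and prove Eq.~(\ref{eq:intro}) in Section~\ref{sec:lhc}. In Section~\ref{sec:wl} we show that its second term is necessary and nearly optimal, and then bound isospin violation in the $t$-channel model. Throughout, production is treated at leading order in the SM couplings, with massless quarks and $V_{\rm CKM}=1$. We write formulas for one generation; further generations are treated in the same way and added.

\section{Mediator Models for the Mono-$W$}
\label{sec:models}

\subsection{$t$-channel Scalar Doublet}

The first model is that of Ref.~\cite{BCL},
\begin{equation}
\mathcal L_{\rm int}=f\,\overline Q_L\,\eta\,\chi_R+{\rm h.c.},
\end{equation}
with $\chi$ a Dirac singlet and $\eta\sim(3,2,1/6)$ a scalar. The Higgs coupling $\lambda_4|\Phi^\dagger\eta|^2$ splits the two components of $\eta$. We call their masses $m_1\le m_2$, require $m_\chi\le m_1$, and define
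\begin{equation}
\delta=m_2^2-m_1^2=|\lambda_4|v^2,\qquad \bar m^2=\tfrac12(m_1^2+m_2^2),
\end{equation}
where $v=2M_W/g\simeq246$~GeV.

\subsection{$s$-channel Vector Mediators}
\label{sec:smodel}

For the $s$-channel we consider a class of models which contains both $Z'$ scenarios of Ref.~\cite{BCL} and the mixing models of Ref.~\cite{HKT}:
\begin{itemize}
\item There are any number of massive SM-singlet vectors $X^a$, with flavor diagonal, $SU(2)_L$ invariant couplings to SM fermions. The quarks do not mix with new fermions.
\item The $X^a$ have arbitrary kinetic and mass mixing with each other and with the SM. Electroweak symmetry is broken by any number of Higgs doublets.
\item The dark states are SM singlets of any mass and spin which couple to the $X^a$. The signal is their production through neutral vector exchange.
\end{itemize}

Kinetic mixing is removed by redefining the $X^a$ and shifting $B$ by a combination of them~\cite{BKM}. This leaves $W^3$ unchanged, and the dark states still couple only to the $X^a$. Let $g_u$ and $g_d$ be the couplings of any neutral vector $V$ to $u_L$ and $d_L$. Only its $W^3$ component distinguishes the two quarks, and only this component couples to $W^+W^-$. Hence~\cite{HKT}
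\begin{equation}
\Delta g\equiv g_u-g_d=g_{WWV}=gN,
\label{eq:dg}
\end{equation}
where $N$ is the $W^3$ content of $V$.

To include broad and off-shell mediators, we use the transverse propagator of $(W^3,B,X^a)$,
\begin{equation}
\mathsf D(z)=[z-\mathsf M-\Pi(z)]^{-1}=\int\frac{d\boldsymbol\mu(M^2)}{z-M^2}.
\label{eq:KL}
\end{equation}
Here $\mathsf M$ is the squared mass matrix and $\Pi$ is the dark sector self energy. For narrow mediators we set $\Pi=0$, and the second equality is the diagonalization of $\mathsf M$. Otherwise we assume it, with a positive matrix measure $d\boldsymbol\mu$, as the usual K\"all\'en-Lehmann representation.

Contracting the invisible part of $d\boldsymbol\mu$ with the quark couplings gives a positive $2\times2$ measure $d\varrho_{qq'}$, with $q,q'\in\{u,d\}$. For narrow mediators with invisible branching ratios $B_i$,
\begin{equation}
d\varrho_{qq'}=\sum_iB_i\,g_{q,i}\,g_{q',i}\,\delta(M^2-M_i^2)\,dM^2 .
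\end{equation}
Writing $d\mu$ for the $W^3W^3$ entry of $d\boldsymbol\mu$, Eq.~(\ref{eq:dg}) implies
\begin{equation}
d\varrho_\Delta\equiv d\varrho_{uu}+d\varrho_{dd}-d\varrho_{ud}-d\varrho_{du}\le g^2d\mu .
\label{eq:dom}
\end{equation}

\subsection{Constraints from the $W$ Mass}

We define $c^2=1-e^2/g^2$ and $\rho=1+\Delta\rho=M_W^2/(c^2M_Z^2)$, with SM loop corrections removed.

In the $s$-channel models, doublet breaking gives $\mathsf M_{33}=M_W^2$, and $\Pi$ has no $W^3$ entries. Let $\mathsf v$ collect the off-diagonal entries $\mathsf M_{3A}$, and let $\mathsf D'$ be the block of $\mathsf D$ without the index 3. Block inversion of Eq.~(\ref{eq:KL}) gives
\begin{equation}
\mathsf D_{33}=\frac1{z-M_W^2}+\frac{\mathsf v^T\mathsf D'\mathsf v}{(z-M_W^2)^2}.
\end{equation}
Since $\mathsf D'\to0$ as $z\to-\infty$, we have $z\mathsf D_{33}\to1$ and $z(z\mathsf D_{33}-1)\to M_W^2$. By monotone convergence, $\int d\mu=1$ and $\int M^2d\mu=M_W^2$. The photon carries weight $1-c^2$, so
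\begin{equation}
\int_{M>0}(M^2-M_Z^2)\,d\mu=M_W^2\,(1-1/\rho).
\label{eq:sum}
\end{equation}
Our bound will involve the part of this sum rule above the $Z$,
\begin{equation}
\Delta\rho_+\equiv\frac1{M_W^2}\int_{M>M_Z}(M^2-M_Z^2)\,d\mu .
\label{eq:rhoplus}
\end{equation}
If $d\mu$ has no weight in $0<M<M_Z$, then
\begin{equation}
\Delta\rho_+=1-1/\rho\le\Delta\rho .
\label{eq:rhoineq}
\end{equation}
This covers narrow $Z'$ bosons heavier than the $Z$ for any DM mass. It also covers broad or off-shell mediators when all dark thresholds lie above $M_Z$. If lighter states do mix with the $Z$, their contribution to Eq.~(\ref{eq:sum}) must be moved to the right hand side.

In the $t$-channel model, the split doublet gives the standard one-loop contribution~\cite{PDG}
\begin{align}
\Delta\rho&=\frac{3}{16\pi^2v^2}\left[m_1^2+m_2^2-\frac{2m_1^2m_2^2}{\delta}\ln\frac{m_2^2}{m_1^2}\right]\nonumber\\
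&=\frac{3\delta^2}{16\pi^2v^2}\int_0^\infty\frac{z^2\,dz}{(z+m_1^2)^2(z+m_2^2)^2}.
\end{align}
Using $(z+m_1^2)(z+m_2^2)\le(z+\bar m^2)^2$, we obtain
\begin{equation}
\delta^2\le16\pi^2v^2\,\bar m^2\,\Delta\rho .
\label{eq:split}
\end{equation}

At fixed $\alpha$, $G_F$ and $M_Z$, a nonzero $\Delta\rho$ raises the $W$ mass by
\begin{equation}
\delta M_W=\frac{c^2M_W}{2(2c^2-1)}\,\Delta\rho\simeq56~{\rm GeV}\times\Delta\rho .
\end{equation}
The CMS measurement is $80360.2\pm9.9$~MeV, against an SM prediction of $80353\pm6$~MeV~\cite{CMS}. For numerical statements we therefore take the conservative limit $\Delta\rho\le10^{-3}$, assuming no cancellation against unrelated new physics.

\section{LHC Rates in the $s$-channel Models}
\label{sec:lhc}

We abbreviate $m=M_W$ and $p=p_T$. The $W$ has momentum $q$ and rapidity $y$. The invisible system has momentum $P$, mass $M$ and rapidity $y'$. With $a^2=p^2+m^2$, $b^2=p^2+M^2$ and $\psi=y'-y$, the invariants are
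\begin{gather}
s=a^2+b^2+2ab\cosh\psi,\qquad -t=p^2+ab\,e^{\psi},\qquad -u=p^2+ab\,e^{-\psi},\nonumber\\
tu=sp^2+m^2M^2,\qquad D\equiv s-m^2=|t|+|u|+M^2 .
\label{eq:kin}
\end{gather}
At collider energy $\sqrt S$ the momentum fractions are $x_{1,2}=(ae^{\pm y}+be^{\pm y'})/\sqrt S$, and each partonic channel contributes
\begin{equation}
\frac{d\sigma}{dp^2\,dy\,dy'}=F_q(x_1)F_{\bar q'}(x_2)\,\frac{\overline{|\mathcal M|^2}}{16\pi s^2},\qquad F_q(x)=xf_q(x).
\label{eq:had}
\end{equation}
The channel with the beams exchanged is treated identically.

We use common renormalization and factorization scales for all processes in a given bin, and assume that each $F_q$ is non-increasing. This is the behavior of standard fits at the weak scale and above. We shall compare processes at equal $p$, $y$ and $y'$, so that \emph{lowering either final state mass cannot lower the parton luminosity}.

\subsection{Mono-$W$ amplitude}

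The amplitude for $u(p_1)\overline d(p_2)\to W^+(q)V(P)$, with polarization vectors $\epsilon$ and $\epsilon'$, is
\begin{equation}
\mathcal M=\frac g{\sqrt2}\left[g_d\frac{N_t}t+g_u\frac{N_u}u-\Delta g\frac{N_s}D\right],
\end{equation}
where
\begin{align}
N_t&=\overline v\,\slashed\epsilon'(\slashed p_1-\slashed q)\slashed\epsilon\,P_Lu,\qquad
N_u=\overline v\,\slashed\epsilon(\slashed q-\slashed p_2)\slashed\epsilon'P_Lu,\nonumber\\
N_s&=\overline v\left[(2P+q)\!\cdot\!\epsilon\;\slashed\epsilon'-(2q+P)\!\cdot\!\epsilon'\,\slashed\epsilon-\epsilon\!\cdot\!\epsilon'(\slashed P-\slashed q)\right]P_Lu .
\end{align}
Let $J^\mu=\overline v\gamma^\mu P_Lu$. The Dirac equation gives
\begin{equation}
N_s=N_t-N_u+(q\cdot\epsilon)\,J\cdot\epsilon'-(P\cdot\epsilon')\,J\cdot\epsilon .
\end{equation}
Under $\epsilon'\to P$, with $q\cdot\epsilon=0$, we have $(N_t,N_u,N_s)\to(t,-u,-D)\,J\cdot\epsilon$, so $\mathcal M$ vanishes. The spin-0 part of the mediator propagator therefore drops out, even for non-conserved dark currents. The signal is the on-shell $WV$ cross section with $g_qg_{q'}$ replaced by $d\varrho_{qq'}$ and integrated over $M^2$.

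For physical polarizations $N_s=N_t-N_u$, and the amplitude becomes
\begin{equation}
\mathcal M=\frac g{\sqrt2}\left[c_t\frac{N_t}t+c_u\frac{N_u}u\right],
\label{eq:amp}
\end{equation}
with
\begin{equation}
c_t=(1-w_t)g_d+w_tg_u,\qquad c_u=(1-w_u)g_u+w_ug_d,\qquad w_t=\frac{|t|}D,\quad w_u=\frac{|u|}D .
\end{equation}
Since $w_t+w_u=1-M^2/D$, both coefficients are weighted averages of $g_u$ and $g_d$, and
\begin{equation}
c_u-c_t=\Delta g\,M^2/D .
\end{equation}

We now sum over polarizations using $-g^{\mu\nu}+q^\mu q^\nu/m^2$ and $-g^{\mu\nu}+P^\mu P^\nu/M^2$. The two metric terms give
\begin{equation}
|N_t|^2,\ |N_u|^2\to4sp^2,\qquad N_tN_u^*\to4s(m^2+M^2).
\end{equation}
The replacements $\epsilon\to q$ and $\epsilon'\to P$ turn the bracket in Eq.~(\ref{eq:amp}) into $(c_u-c_t)J\cdot\epsilon'$ and $(c_t-c_u)J\cdot\epsilon$, respectively. With $-J\cdot J^*=2s$ and $|J\cdot P|^2=sp^2$, we find $\sum|\mathcal M|^2=\frac12g^2\mathcal S$, where
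\begin{gather}
\mathcal S=4s\left[p^2\left(\frac{c_t^2}{t^2}+\frac{c_u^2}{u^2}\right)+2(m^2+M^2)\frac{c_tc_u}{tu}\right]+\Delta g^2\,\frac{M^2}{m^2}\,\ell,
\label{eq:S}\\
\ell=\frac{s\,(p^2+2m^2+2M^2)}{D^2}.\nonumber
\end{gather}
This is a rearrangement of the result of Ref.~\cite{BSM} in which all dependence on $1/M_W^2$ sits in one positive term. For $d\overline u\to W^-V$ one exchanges $g_u$ and $g_d$.

As $\mathcal S$ is a real quadratic form in $(g_u,g_d)$, inequalities proved for real couplings remain true after contraction with the positive measure $d\varrho_{qq'}$.

\subsection{Comparison with the mono-jet}

We first remove the dependence on the relative sign of the couplings. Define
\begin{equation}
\tau_t=4s\left[\frac{p^2}{t^2}+\frac{m^2+M^2}{tu}\right],\qquad
\tau_u=4s\left[\frac{p^2}{u^2}+\frac{m^2+M^2}{tu}\right],\qquad\tau=\tau_t+\tau_u .
\end{equation}
Since $2c_tc_u\le c_t^2+c_u^2$, the first term of Eq.~(\ref{eq:S}) is at most $\tau_tc_t^2+\tau_uc_u^2$. We then use the identity
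\begin{equation}
c_t^2=(1-w_t)g_d^2+w_tg_u^2-w_t(1-w_t)\Delta g^2
\end{equation}
and its counterpart for $c_u$. Both $w_t(1-w_t)$ and $w_u(1-w_u)$ are at least $w_tw_u$, and
\begin{equation}
w_tw_u\,\tau=\frac{4s}{D^2}\left[p^2\left(\frac ut+\frac tu\right)+2(m^2+M^2)\right]\ge4\ell .
\end{equation}
It follows that
\begin{equation}
\mathcal S\le\tau\left[wg_u^2+(1-w)g_d^2\right]+\Delta g^2\left(\frac{M^2}{m^2}-4\right)\ell,
\label{eq:convex}
\end{equation}
where $w=[w_t\tau_t+(1-w_u)\tau_u]/\tau$ lies in $[0,1]$.

The mono-jet process $q_L\overline q\to gV$ is described by Eq.~(\ref{eq:S}) with $m=0$ and equal couplings, so that $\mathcal S=g_q^2\tau_0$. The subscript denotes $m=0$ at the same $p$, $y$, $y'$ and $M$. We claim that
\begin{equation}
\tau/s^2\le\tau_0/s_0^2 .
\label{eq:mono}
\end{equation}
To see this, write
\begin{equation}
\tau=\frac{4s}{tu}\left[\frac{p^2(t-u)^2}{tu}+2(a^2+M^2)\right].
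\end{equation}
Using $tu\ge sp^2$, which is an equality for $m=0$, we have
\begin{equation}
\frac\tau{s^2}\le\frac8{p^2}H(a),\qquad H(a)=\frac{2a^2b^2\sinh^2\psi}{s^3}+\frac{a^2+M^2}{s^2}.
\end{equation}
It suffices to show that $H$ is non-increasing for $a\ge p$. From $a\,\partial s/\partial a=s+a^2-b^2>0$,
\begin{equation}
\frac{as^4}2\frac{\partial H}{\partial a}=a^2b^2\sinh^2\!\psi\left[3(b^2-a^2)-s\right]+s\left[a^2s-(a^2+M^2)(s+a^2-b^2)\right].
\end{equation}
For $a\ge b$, neither bracket is positive. For $a<b$ we use $s\ge b^2-a^2$ in the first bracket and $a^2+M^2\ge b^2$ in the second. The right hand side is then at most
\begin{equation}
(b^2-a^2)\left[2a^2b^2\sinh^2\psi-s(s-b^2)\right].
\end{equation}
This is negative because $s(s-b^2)\ge4a^2b^2\cosh^2\psi$, which proves Eq.~(\ref{eq:mono}).

We can now integrate the first term of Eq.~(\ref{eq:convex}). Adding the $W^+$ and $W^-$ channels, it contributes to $FF\,\mathcal S/s^2$ at most
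\begin{equation}
\frac{\tau_0}{s_0^2}\,(g_u^2+g_d^2)\max(F_uF_{\bar d},\,F_dF_{\bar u})
=\frac{\tau_0}{s_0^2}\left[r_u\,g_u^2F_uF_{\bar u}+r_d\,g_d^2F_dF_{\bar d}\right].
\end{equation}
All densities here are evaluated at the smaller momentum fractions of the gluon process, and
\begin{equation}
r_u=\max\left(\frac{F_{\bar d}}{F_{\bar u}},\frac{F_d}{F_u}\right),\qquad
r_d=\max\left(\frac{F_u}{F_d},\frac{F_{\bar u}}{F_{\bar d}}\right).
\end{equation}
The couplings and color averages are $\frac13\cdot\frac12g^2$ for the $W$ and $\frac49g_s^2$ for the gluon. Their ratio is
\begin{equation}
R=\frac{3g^2}{8g_s^2}=\frac{3\alpha_W}{8\alpha_s}.
\end{equation}
Let $\sigma_j^{q\bar q}$ be the $q\overline q\to g+{\rm invisible}$ signal, with the gluon in the same bin as the $W$. Let $\langle r\rangle$ be the mean of $r_u$ and $r_d$ over these events. Right handed quarks only add to this signal, so the first term of Eq.~(\ref{eq:convex}) contributes at most $R\langle r\rangle\sigma_j^{q\bar q}$.

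\subsection{Comparison with the $WZ$ background}

The SM process $q\overline q'\to WZ$ is also described by Eq.~(\ref{eq:S}), with $M=M_Z$ and $\Delta g^2M^2/m^2=g^2$. We denote by $\sigma_L$ the contribution of the last term, $g^2\ell_Z$. At high $p_T$ this is the $W_LZ_L$ rate. The bracket in Eq.~(\ref{eq:S}) is a non-negative quadratic form when $p^2\ge m^2+M^2$. Hence
\begin{equation}
\sigma_L\le\sigma_{WZ}\qquad{\rm for}\quad p_T\ge(M_W^2+M_Z^2)^{1/2}\simeq122~{\rm GeV}.
\label{eq:LWZ}
\end{equation}

The second term of Eq.~(\ref{eq:convex}) is positive only for $M>2M_W>M_Z$, where $M^2-4m^2\le M^2-M_Z^2$. In this region let $\lambda=b/b_Z\ge1$. Both
\begin{equation}
\frac sb=b+\frac{a^2}b+2a\cosh\psi\qquad{\rm and}\qquad\frac Db=b+\frac{p^2}b+2a\cosh\psi
\end{equation}
increase with $b$ for $b\ge b_Z\ge a$, so $sD^2\ge\lambda^3s_ZD_Z^2$. Moreover,
\begin{equation}
\frac{p^2+2m^2+2M^2}{p^2+2m^2+2M_Z^2}=1+\frac{2(\lambda^2-1)\,b_Z^2}{p^2+2m^2+2M_Z^2}\le2\lambda^2-1 .
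\end{equation}
Therefore
\begin{equation}
\frac{\ell/s^2}{\ell_Z/s_Z^2}\le\frac{2\lambda^2-1}{\lambda^3}\le\sqrt{\frac{32}{27}}\equiv\kappa,
\end{equation}
with the maximum at $\lambda^2=3/2$.

The luminosity at mass $M$ is no larger than at $M_Z$. The remaining integral over masses is fixed by Eqs.~(\ref{eq:dom}) and (\ref{eq:rhoplus}),
\begin{equation}
\int_{M>2M_W}\left(\frac{M^2}{m^2}-4\right)d\varrho_\Delta\le g^2\Delta\rho_+ .
\end{equation}
The second term of Eq.~(\ref{eq:convex}) thus contributes at most $\kappa\,\Delta\rho_+\sigma_L$.

\subsection{Results}

Adding the two contributions gives our main result. \emph{For every model of Section~\ref{sec:smodel}, at every collider energy, and in every bin of $(p_T,y)$, the mono-$W$ cross section summed over $W$ charges and decays satisfies}
\begin{equation}
\boxed{\;\sigma_W\le\frac{3\alpha_W}{8\alpha_s}\,\langle r\rangle\,\sigma_j^{q\bar q}+\sqrt{\frac{32}{27}}\;\Delta\rho_+\,\sigma_L\;}
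\label{eq:main}
\end{equation}
\emph{The second term is absent if the invisible mass never exceeds $2M_W$.}

The full mono-jet signal $\sigma_j$ also contains the $qg$ channel, so $\sigma_j^{q\bar q}\le\sigma_j$. Together with Eqs.~(\ref{eq:rhoineq}) and (\ref{eq:LWZ}), this gives Eq.~(\ref{eq:intro}).

For $\alpha_W=0.034$ and $\alpha_s=0.1$ we have $R\simeq0.13$. The factor $\langle r\rangle$ equals 1 for flavor symmetric densities. For orientation, the ratios which enter it are below about 3 for $x\lesssim0.4$. The invisible branching ratio of the $Z$ is $0.20$, so for $\Delta\rho\le10^{-3}$ and $p_T\ge122$~GeV,
\begin{equation}
\sigma_W\le0.13\,\langle r\rangle\,\sigma_j^{q\bar q}+0.0055\;\sigma_{\rm SM}(WZ\to W\nu\bar\nu).
\label{eq:numbers}
\end{equation}
Any part of the signal not accounted for by the mono-jet term is therefore at most $0.55\%$ of the irreducible background. This is an order of magnitude below the $5\%$ background uncertainty assumed in Ref.~\cite{BCL}. It holds however many mediators there are, and it does not grow with the collider energy or the $p_T$ cut.

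\section{$SU(2)$ Breaking and the Size of $W_L$ Enhancements}
\label{sec:wl}

We now examine how much isospin violation can achieve. In the $s$-channel it can make the mono-$W$ much larger than the mono-jet, and nearly saturate Eq.~(\ref{eq:main}). In the $t$-channel we bound its effect relative to the model with degenerate mediators.

\subsection{Isospin Violation in the $s$-channel Models}

Consider a single narrow $Z'$ of mass $M$ whose quark couplings arise only from mass mixing with the $Z$, through an angle $\theta$. Such mixing is generated by a second Higgs doublet charged under the new $U(1)$~\cite{DLM}. The quark couplings are $\sin\theta$ times those of the $Z$, and
\begin{equation}
\Delta g^2=g^2c^2\sin^2\theta,\qquad\Delta\rho_+=c^2\sin^2\theta\;\frac{M^2-M_Z^2}{M_W^2}.
\label{eq:single}
\end{equation}
We take $M_Z<2m_\chi<M$. For small enough $\theta$ the $Z'$ decays almost entirely to DM.

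The angle cancels in the ratio of mono-$W$ to mono-jet rates, while the factor $M^2/M_W^2$ in Eq.~(\ref{eq:S}) does not. For example, at $p=M\gg M_W$ and $\psi=0$ we have $\ell\to3/(3+2\sqrt2)$ and $\tau_0=16$. This gives
\begin{equation}
\frac{d\hat\sigma(u\overline d\to W^+Z')/dt}{d\hat\sigma(u\overline u\to gZ')/dt}\to\frac{3R}{16(3+2\sqrt2)}\,\frac{\Delta g^2}{g_{u_L}^2+g_{u_R}^2}\,\frac{M^2}{M_W^2}\simeq\left(\frac M{0.6~{\rm TeV}}\right)^2,
\end{equation}
where the ratio of couplings is $4.1$ for $\sin^2\theta_W=0.23$.

The $qg$ amplitudes follow from the $q\overline q$ ones by crossing and contain no factor $1/M_W^2$. If $M$, $p_T$ and $\sqrt S$ are scaled up together at fixed parton densities, the full ratio $\sigma_W/\sigma_j$ thus grows as $M^2/M_W^2$. \emph{Gauge invariance and a small mixing angle do not imply any universal bound $\sigma_W\le K\sigma_j$.} The same mass enhancement is familiar from $Z'\to WW$ decays~\cite{Frandsen}. The isospin violating signal is hard to observe because it is small compared with the background, as Eq.~(\ref{eq:numbers}) shows.

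The same model tests the constant $\kappa$. For $M_W\ll M\ll p_T$, the kinematics approach those of $WZ$ production, and Eq.~(\ref{eq:single}) gives $\Delta g^2M^2/m^2\to g^2\Delta\rho_+$. The mono-jet term is smaller by $O(M_W^2/M^2)$, so
\begin{equation}
\sigma_W\to\Delta\rho_+\,\sigma_L .
\end{equation}
The constant $\kappa\simeq1.09$ in Eq.~(\ref{eq:main}) therefore cannot be replaced by any number below 1. The constant $R$ cannot be lowered at all. It is attained for an unmixed $Z'$ with purely left handed couplings, flavor symmetric densities and $p_T\gg M_W$.

\subsection{Isospin Violation in the $t$-channel Model}

A split doublet can radiate longitudinal $W$ bosons~\cite{GIV,BCL}. We bound this effect by comparing with the degenerate model, in which both mediators have the lighter mass $m_1$. Quantities in that model carry a superscript $0$. The kinematics of the two models are identical, so no assumption on the parton densities is needed.

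For $u(p_1)\overline d(p_2)\to\chi(k_1)\overline\chi(k_2)W^+(q)$, let $t=(p_1-q)^2$, $u=(p_2-q)^2$ and $n_i=2p_i\cdot k_i$. Suppose that $\eta_u$ is the lighter mediator. The propagators are then
\begin{equation}
G_i=\frac1{m_i^2-m_\chi^2+n_i},\qquad i=1,2 .
\end{equation}
The opposite mass ordering and the $W^-$ process are covered by exchanging the roles of the quark and antiquark lines. The three diagrams give $\mathcal M=gf^2\mathcal K/\sqrt2$, with
\begin{align}
\mathcal K&=G_2\,\mathcal A+G_1\,\mathcal B-G_1G_2\,\mathcal C,\\
\mathcal A&=\overline u(k_1)(\slashed p_1-\slashed q)\slashed\epsilon P_Lu(p_1)\;\overline v(p_2)P_Rv(k_2)/t,\nonumber\\
\mathcal B&=\overline u(k_1)P_Lu(p_1)\;\overline v(p_2)\slashed\epsilon(\slashed q-\slashed p_2)P_Rv(k_2)/u,\nonumber\\
\mathcal C&=(2p_1-2k_1-q)\cdot\epsilon\;\;\overline u(k_1)P_Lu(p_1)\;\overline v(p_2)P_Rv(k_2).\nonumber
\end{align}
Since $1-G_2/G_2^0=\delta\,G_2$, the splitting can be isolated exactly:
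\begin{equation}
\mathcal K=\frac{G_2}{G_2^0}\,\mathcal K^0+\delta\,G_1G_2\,\mathcal B,\qquad0<\frac{G_2}{G_2^0}\le1 .
\label{eq:dec}
\end{equation}

With $U=2p_2\cdot q=m^2-u$, the sum over spins and polarizations is
\begin{align}
\sum|\mathcal B|^2&=n_1\left[\frac{n_2}{m^2}+\frac{4U\,k_2\cdot q-2m^2n_2}{u^2}\right]\nonumber\\
&=n_1n_2\left[\frac1{m^2}+\frac2{u^2}\left|\mathbf q_T-\frac U{n_2}\mathbf k_{2T}\right|^2+\frac{2U^2m_\chi^2}{u^2n_2^2}\right].
\label{eq:B}
\end{align}
The second line uses light-cone components, in which $U=p_2^-q^+$ and $n_2=p_2^-k_2^+$. Each beam carries the whole of one light-cone component of the total momentum, which implies
\begin{equation}
n_i\ge m_\chi^2+k_{iT}^2,\qquad|u|\ge p^2,\qquad U/|u|\le a^2/p^2 .
\label{eq:lc}
\end{equation}
In particular, $n_iG_i\le1$ and $G_i\le1/m_i^2$. It is convenient to define
\begin{equation}
\zeta(\mu)=1+2m^2\left(\frac1p+\frac{a^2}{p^2\mu}\right)^2,
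\end{equation}
which decreases with $p$ and may therefore be evaluated at the $p_T$ cut.

\subsubsection{Bound on the Relative Enhancement}

The two spin states of $\chi$ define Weyl spinors $\langle\xi^\pm|=\overline u_\pm(k_1)P_L$, with $|\langle\xi^+\xi^-\rangle|=m_\chi$. We choose the spin basis so that $\langle\xi^-p_1\rangle=0$. Then $|\langle\xi^+p_1\rangle|^2=n_1$, and $|\xi^-\rangle=(m_\chi/\sqrt{n_1})|p_1\rangle$ up to a phase. We make the same choice for $\overline\chi$ with respect to $p_2$.

Only $\mathcal A$ contributes to the spin state $(-,+)$, only $\mathcal B$ contributes to $(+,-)$, and the $(-,-)$ amplitude vanishes. Using $\sum_\epsilon|\langle p_1|\slashed q\slashed\epsilon|p_1\rangle|^2=2(m^2-t)^2$ and its counterpart for $p_2$, the two mixed states give
\begin{equation}
\Phi=2m_\chi^2\left[G_2^2\,\frac{n_2}{n_1}\frac{(m^2-t)^2}{t^2}+G_1^2\,\frac{n_1}{n_2}\frac{(m^2-u)^2}{u^2}\right].
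\end{equation}
From $G_2\le G_2^0$ and the inequality of arithmetic and geometric means,
\begin{equation}
4m_\chi^2G_1G_2\le\Phi\le\Phi^0 .
\end{equation}

We write $\sum|\mathcal K|^2=\Psi+\Phi$, where $\Psi$ is the $(+,+)$ part. The last term in Eq.~(\ref{eq:B}) belongs to $(+,-)$. Equation~(\ref{eq:lc}) gives $k_{2T}/n_2\le1/(2m_\chi)$, so the other two terms obey
\begin{equation}
\delta^2G_1^2G_2^2\sum|\mathcal B_{++}|^2\le\frac{\delta^2\zeta(2m_\chi)}{m^2}\,G_1G_2\le\beta^2\Phi,\qquad\beta^2\equiv\frac{\delta^2\zeta(2m_\chi)}{4m^2m_\chi^2}.
\end{equation}
The triangle inequality applied to Eq.~(\ref{eq:dec}) now gives
\begin{equation}
\Psi+\Phi\le\left(\sqrt{\Psi^0}+\beta\sqrt{\Phi^0}\right)^2+\Phi^0 .
\end{equation}
The right hand side is a quadratic form in $(\sqrt{\Psi^0},\sqrt{\Phi^0})$. Taking its largest eigenvalue and using Eq.~(\ref{eq:split}), we find that \emph{at every point of phase space}
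\begin{equation}
\boxed{\;\frac{d\sigma_W}{d\sigma_W^0}\le\left(\frac\beta2+\sqrt{1+\frac{\beta^2}4}\right)^2,\qquad
\beta^2\le\frac{4\pi\Delta\rho}{\alpha_W}\,\frac{\bar m^2}{m_\chi^2}\,\zeta(2m_\chi)\;}
\label{eq:rel}
\end{equation}

At fixed $\bar m/m_\chi$, this bound does not grow with the mass scale, the collider energy or $p_T$. As an example, take $m_\chi=200$~GeV and $m_1=220$~GeV, the masses used for the study of the $M_T$ spectrum in Ref.~\cite{BCL}. With $\Delta\rho\le10^{-3}$, Eq.~(\ref{eq:split}) gives $|\lambda_4|\le0.40$, far below the perturbative limit of $4\pi$ used there. For $p_T\ge250$~GeV we have $\zeta\le1.6$ and $\beta\le0.95$, so the rate in any bin can rise by at most a factor of $2.5$. We do not claim that this factor is attained. For comparison, the gauge violating couplings studied in Ref.~\cite{HKT} give enhancements of 25 to 400.

\subsubsection{Bound for Light Dark Matter}

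Equation~(\ref{eq:rel}) becomes weak for $m_\chi\ll\bar m$. In this regime it is better to bound the second term of Eq.~(\ref{eq:dec}) in absolute size. Maximizing over $n_i\ge m_\chi^2$ gives
\begin{equation}
n_iG_i^2\le\frac h{m_i^2},\qquad
h=\begin{cases}1/[4(1-x)],&x\le1/2,\\ x,&x\ge1/2,\end{cases}\qquad x=\frac{m_\chi^2}{m_1^2},
\end{equation}
where $h$ increases from $1/4$ to $1$ with $x$.

By Eq.~(\ref{eq:lc}) and the triangle inequality, the last two terms in the bracket of Eq.~(\ref{eq:B}) sum to at most $2[1/p+a^2/(p^2\sqrt{n_2})]^2$. Using $G_2\le1/m_2^2$ and $\sqrt h\,m_2\ge m_1/2$, we obtain
\begin{equation}
\delta^2G_1^2G_2^2\sum|\mathcal B|^2\le\frac{\delta^2h^2\,\zeta(m_1/2)}{m^2m_1^2m_2^2}.
\end{equation}
The three-body phase space is at most its massless value $s/(256\pi^3)$. We multiply by the flux factor $1/(2s)$, the spin and color average $1/12$ and the couplings $g^2f^4/2$. With Eq.~(\ref{eq:split}) and $\bar m\le m_2$, the partonic cross section of this term is at most
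\begin{equation}
\hat\sigma_*=\frac{f^4h^2\,\zeta(m_1/2)}{192\pi\,m_1^2}\,\Delta\rho
\end{equation}
at every partonic energy.

Let $\mathcal N=\sum\int dx_1dx_2\,f_q(x_1)f_{\bar q'}(x_2)$, summed over the $u\overline d$ and $d\overline u$ channels and both beam assignments. The integral runs over $\sqrt s\ge\sqrt{p^2+m^2}+\sqrt{p^2+4m_\chi^2}$, with $p$ the value of the cut. The triangle inequality over phase space then gives, \emph{for all masses},
\begin{equation}
\boxed{\;\sqrt{\sigma_W}\le\sqrt{\sigma_W^0}+\sqrt{\mathcal N\,\hat\sigma_*}\;}
\label{eq:abs}
\end{equation}
For light DM, $m_1\ge1$~TeV, $p_T\ge250$~GeV and $\Delta\rho\le10^{-3}$, we have $\hat\sigma_*\lesssim0.06\,f^4$~fb. Equations~(\ref{eq:rel}) and (\ref{eq:abs}) turn any prediction for degenerate mediators into an upper limit for every allowed splitting.

\section{Conclusion}

Mono-$W$ searches were once expected to benefit greatly from isospin violation, and later studies of gauge invariant models indicated that they do not. We have replaced those indications by inequalities.

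For any set of singlet vector mediators, the mono-$W$ rate is bounded bin by bin by a fixed multiple of the flavor weighted mono-jet rate, plus $1.09\,\Delta\rho$ times the SM $WZ$ rate. The second term is necessary, because a heavy $Z'$ with mass mixing can produce far more $W$ bosons than jets. Its coefficient is within $9\%$ of the best possible value, and the $W$ mass limits it to about half a percent of the irreducible background. For the $t$-channel doublet, $\Delta\rho$ likewise controls the effect of the mass splitting, through a relative bound which is most useful for heavy DM and an absolute bound which is most useful for light DM.

These are leading order statements about production rates. They do not include higher order corrections or detector effects. They also do not cover scalar $s$-channel mediators, mixing of quarks with new fermions, or new charged states which decay to a $W$ and invisible particles. A mono-$W$ excess well above Eq.~(\ref{eq:numbers}) would therefore point to ingredients of this kind, or to mixed states below the $Z$.

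\end{document}
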